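\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\PSU}{\operatorname{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Rigidity via the Bruhat decomposition]
{Rational Rigidity for $E_8(p)$ via the Bruhat Decomposition}
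\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guralnick and Malle that $G_2(p)$ and
$E_8(p)$ contain a rationally rigid triple, and hence are Galois groups over
the rational numbers, for every good prime $p$. Existence and uniqueness of
the triple are read off from the Bruhat decomposition. Generation is obtained
by taking commutators with a regular unipotent element. The proof uses no
character theory, no computer calculation and no results on maximal subgroups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By the rigidity criterion of Belyi, Fried, Matzat and Thompson, a finite simple
group is a Galois group over $\QQ$ as soon as it has a rationally rigid triple
of conjugacy classes. In groups of Lie type of large rank such triples are
scarce and hard to verify. Yun \cite{Yu} realized $E_8(p)$ over $\QQ$ for all
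large primes $p$, and the local monodromy in his construction suggested a
candidate triple. Guralnick and Malle \cite{GM} proved that it is rationally
rigid for all $p\ge7$. The purpose of this paper is to give a simpler proof of
their theorem.

The proof in \cite{GM} estimates a structure constant by means of
Deligne--Lusztig theory, Green functions and a computer calculation. It then
obtains generation from a classification of the maximal overgroups of regular
unipotent elements, followed by a case analysis of parabolic subgroups. None
of this is needed below. Besides standard facts on algebraic groups and groups
of Lie type, we use one result depending on the classification of finite
simple groups, which also underlies the proof in \cite{GM}: the list of Liebeck
and Seitz \cite{LS99} of the simple subgroups of $E_8$ that are not of Lie type
in the defining characteristic. It enters once, in
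Proposition~\ref{prop:lietype}.

The classes are those of Table~\ref{tab:classes}. Involutions are labelled by
the type of their centralizer, and unipotent classes by their Bala--Carter
type \cite[\S13.1]{Ca}.

\begin{table}[htbp]
\caption{The three classes} \label{tab:classes}
\[\begin{array}{|c|ccc|}
\hline
 G& C_1\ \text{(involution)}& C_2\ \text{(unipotent)}& C_3\\
\hline
 G_2& A_1+\tilde A_1& \tilde A_1& \text{regular unipotent}\\
 E_8& D_8& 4A_1& \text{regular unipotent}\\
\hline
\end{array}\]
\end{table}

\begin{thm}[Guralnick--Malle] \label{thm:main}
 Let $k=\overline{\FF}_p$, and let $G=G_2(k)$ with $p\ge5$ or $G=E_8(k)$ with
 $p\ge7$. Put
 $$X=\{(x,y,z)\in C_1\times C_2\times C_3\mid xyz=1\}.$$
 Then $X$ is a single regular $G$-orbit, and
 $\langle x,y\rangle\cong G(\FF_p)$ for every $(x,y,z)\in X$.
\end{thm}

\begin{cor} \label{cor:galois}
 The classes $C_i\cap G(\FF_p)$ form a rationally rigid triple. In particular,
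 $G_2(p)$ for $p\ge5$ and $E_8(p)$ for $p\ge7$ are Galois groups over $\QQ(t)$,
 and infinitely often over $\QQ$.
\end{cor}

The idea is as follows. Let $B$ be a Borel subgroup with unipotent radical $U$,
and let $n_0$ represent the longest element of the Weyl group. Then
$n_0\in C_1$. Since $\dim C_2=\dim B$, the class $C_2$ meets the big cell in at
most one $B$-orbit. We show that this orbit exists and contains an element
$n_0v$ with $v\in U$ regular. Thus
$$(n_0,\ n_0v,\ v^{-1})\in X.$$
Conversely, if $(x,y,z)\in X$ with $z\in U$, then $x$ and $y$ are forced into
the big cell, and this gives uniqueness. For generation in $E_8$ we use that
$y$ acts on the Lie algebra with Jordan blocks of size at most $4$, that $248$
is not a proper power, and that $E_8$ is the only root system of rank greater
than $1$ whose second exponent is at least $7$.

\begin{rems}
(a) Rational rigidity for $G_2(p)$ is originally due to Feit and Fong \cite{FF}
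and Thompson \cite{Th}. A triple in $F_4(p)$ was later treated by Guralnick,
L\"ubeck and Yu \cite{GLY}, again by character theory.\par
(b) The class $C_2$ is the model orbit, see \cite{AHV}. That it has a dense
$B$-orbit in the big cell is known from work of Cantarini, Carnovale and
Costantini \cite{CCC,Cn10}. Carnovale \cite{Cn08} showed that a class with a
dense $B$-orbit meets only Bruhat cells of involutions. We include short proofs
of both facts for $C_2$. The device of conjugating by a simple reflection to
reach a forbidden cell, used in Proposition~\ref{prop:position}, also occurs in
\cite{Cn08}. We have not found the regularity of $v$, or the application to
rigidity, in the literature.\par
(c) Replacing an element of order $p$ by a one-parameter subgroup, as in
Section~\ref{sec:E8}, is an idea of Nori \cite{No}.
Proposition~\ref{prop:dense} could also be deduced from the classification of
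Saxl and Seitz \cite{SS}, which we do not use.
\end{rems}

Section~\ref{sec:cells} locates $C_1$ and $C_2$ in the Bruhat decomposition,
and Section~\ref{sec:orbit} shows that $X$ is a regular orbit. After some
preparation in Section~\ref{sec:sub}, generation is proved for $G_2$ in
Section~\ref{sec:G2} and for $E_8$ in Section~\ref{sec:E8}.

\section{Conjugacy Classes and Bruhat Cells} \label{sec:cells}

Throughout, $G$, $k$ and $p$ are as in Theorem~\ref{thm:main}. The group $G$ is
both adjoint and simply connected, and we regard it as a subgroup of
$\GL(\fg)$, where $\fg=\Lie(G)$. Fix a Borel subgroup $B=TU$ and a maximal
torus $T$, split over $\FF_p$. Let $\Phi$ be the root system, $\Delta$ the set
of simple roots, $r=|\Delta|$, and $W$ the Weyl group. Its longest element is
$w_0=-1$, and $n_0\in N_G(T)$ denotes a representative. We write
$U_\alpha=\{x_\alpha(a)\mid a\in k\}$ for the root subgroups and put
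$G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle\cong\SL_2(k)$. For
$J\subseteq\Delta$, let $P_J=Q_JL_J$ be the standard parabolic subgroup, with
unipotent radical $Q_J$ and Levi subgroup $L_J$. The latter has root system
$\Phi_J$ and Weyl group $W_J$, with longest element $w_J$.

Write $\Delta=I\sqcup I'$, where each of $I,I'$ consists of mutually orthogonal
roots. In type $E_8$ both sets have four elements. In type $G_2$ we let $I$
consist of the short simple root. The following facts are standard.

\begin{enumerate}[\rm(P1)]
\item An element of $U$ is regular if and only if its coordinates at all simple
 roots are non-zero. In that case $B$ is the only Borel subgroup containing it
 \cite[Prop.~5.1.3]{Ca}.
\item If $\alpha\perp\beta$, then $G_\alpha$ and $G_\beta$ commute. Indeed,
 $i\alpha+j\beta$ is too long to be a root for non-zero integers $i,j$.
\item $C_2$ is the class of $\prod_{\alpha\in I}x_\alpha(1)$, and
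 $\dim C_2=\dim B$ (namely $8$, respectively $128$). The element
 $\prod_{\alpha\in I'}x_\alpha(1)$ lies in the closure $\overline{C_2}$: for
 $E_8$ it is again of type $4A_1$, and for $G_2$ it is a long root element
 \cite[\S\S13.1, 13.4]{Ca}.
\item $G_2$ has one class of involutions, with centralizer of dimension $6$,
 and $E_8$ has two, with centralizers of dimensions $120$ and $136$
 \cite[Table~4.3.1]{GLS}. So an involution $x$ lies in $C_1$ if and only if
 $$\sigma(x):=\dim\ker(x-1)-\dim\ker(x+1)=-r,$$
 the kernels being taken on $\fg$.
\end{enumerate}

\subsection{Involutions}

\begin{lem} \label{lem:inv}
 \begin{enumerate}[\rm(a)]
  \item Suppose that $w_J$ acts as $-1$ on $\Phi_J$, and let $n\in[L_J,L_J]$ be
   an involution in $N_G(T)$ representing $w_J$. Then $n\in C_1$ if and only if
   $J=\Delta$.
  \item The elements of $Tn_0$ are conjugate under $T$ and lie in $C_1$.
 \end{enumerate}
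\end{lem}

\begin{proof}
(a) On $\Lie(T)$ the eigenvalues $1$ and $-1$ of $n$ have multiplicities
$r-|J|$ and $|J|$. By (P2), $n$ acts trivially on the root spaces $\fg_\alpha$
with $\alpha\perp J$. It interchanges the other root spaces in pairs. Hence
$$\sigma(n)=r-2|J|+|\{\alpha\in\Phi\mid\alpha\perp J\}|,$$
which equals $-r$ exactly when $J=\Delta$.

(b) For $t\in T$ we have $tn_0t^{-1}=t^2n_0$, which gives the first claim, and
$(tn_0)^2=n_0^2$. As $Tn_0$ is stable under conjugation by $N_G(T)$, the
element $n_0^2\in T$ is fixed by $W$. Since $G$ is simply connected,
$T^W=Z(G)=1$. So $n_0$ is an involution, and (a) applies.
\end{proof}

The next observation goes back to Springer \cite{Sp85}.

\begin{lem} \label{lem:springer}
 Every involution $x\in G$ is conjugate under $U$ to an element of $N_G(T)$.
\end{lem}

\begin{proof}
The connected solvable group $B\cap xBx$ contains a maximal torus $T_0$ of $G$
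and is normalized by $x$. So $xT_0x=uT_0u^{-1}$ for some $u\in U\cap xUx$.
Conjugating by $x$ again shows that $xux\cdot u\in N_U(T_0)=1$, so $x$ inverts
$u$. As $u$ has odd order, it has a square root $u_1\in\langle u\rangle$. Then
$x$ normalizes $u_1T_0u_1^{-1}$. This is a maximal torus of $B$, hence
$U$-conjugate to $T$.
\end{proof}

\subsection{The class $C_2$}

For $y\in C_2$ and $a\in k$ put
$$y^a:=\sum_{j=0}^3\binom aj(y-1)^j\in\End(\fg).$$

\begin{lem} \label{lem:power}
 The map $a\mapsto y^a$ is a homomorphism $k\to G$ with $y^1=y$. Moreover,
 $(a,y)\mapsto y^a$ defines an action of $k^\times$ on $C_2$ which commutes
 with conjugation by $G$.
\end{lem}

\begin{proof}
The definition is compatible with conjugation, so we may take $y=y(1)$, where
$y(a)=\prod_{\alpha\in I}x_\alpha(a)$. The cocharacter
$\lambda=\sum_{\alpha\in I}\alpha^\vee$ satisfies
$\lambda(b)y(a)\lambda(b)^{-1}=y(b^2a)$. Its weights on $\fg$ lie in $[-3,3]$.
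This is clear for $G_2$. For $E_8$ we have $(\lambda,\lambda)=8$, so
$|\langle\beta,\lambda\rangle|\le4$ for all roots $\beta$, and equality would
force $\lambda=\pm2\beta^\vee$, which is false.

Write $y(a)=\sum_ja^jA_j$ with $A_j\in\End(\fg)$. Then $A_j$ raises
$\lambda$-weights by $2j$, so $A_j=0$ for $j\ge4$. Newton interpolation at
$a=0,1,2,3$ now gives $y(a)=y^a$. Finally, conjugation by $\lambda(\sqrt b)$
shows that $y^b\in C_2$ and $(y^b)^a=y^{ab}$ for $b\ne0$.
\end{proof}

Each element of the big cell $Bw_0B$ is uniquely of the form $utn_0u'$ with
$u,u'\in U$ and $t\in T$. For $b=ut\in B$ and $v\in U$ we have
$$b(n_0v)b^{-1}=u\cdot t^2n_0\cdot tvt^{-1}u^{-1}.$$
Hence every $B$-orbit in the big cell meets $n_0U$, and
\begin{equation} \label{eq:stab}
 b(n_0v)b^{-1}\in n_0U\quad\Longrightarrow\quad b\in T\text{ and }b^2=1.
\end{equation}

\begin{prop} \label{prop:big}
 The set $C_2\cap Bw_0B$ is a single $B$-orbit, dense in $C_2$. If
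 $n_0v\in C_2$ with $v\in U$, then $v$ is regular.
\end{prop}

\begin{proof}
For $J\in\{I,I'\}$ consider the open set
$$\Omega_J=Q_J\cdot n_0L_J\cdot Q_J=\bigcup_{w\in W_J}Bw_0wB.$$
It is isomorphic to $Q_J\times n_0L_J\times Q_J$ under multiplication. Let
$\pi_J:\Omega_J\to n_0L_J$ be the projection. We first claim that
\begin{equation} \label{eq:yJ}
 \text{there is $y_J\in\overline{C_2}\cap\Omega_J$ such that $\pi_J(y_J)$
 centralizes $G_\alpha$ for all $\alpha\in J$.}
\end{equation}

Here $w_J=\prod_{\alpha\in J}s_\alpha$, and $c=w_Iw_{I'}$ is a Coxeter element,
of order $6$ or $30$. Write this order as $2(2m+1)$. Then $c^{2m+1}=-1$ by
\cite[\S3.19]{Hu}, and $w_I$ inverts $c$, so
$$-w_{I'}=c^{2m}w_I=c^mw_Ic^{-m},\qquad\text{whence}\qquad
  -w_I=c^{-m}w_{I'}c^m.$$
Thus $w_0w_J=\prod_{\beta\in\Psi}s_\beta$ for some $W$-conjugate $\Psi$ of
$\Delta\setminus J$. The roots of $\Psi$ are orthogonal to each other, so we
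may take them to be positive. They are negated by $-w_J$, so they are
orthogonal to $J$. Put
$$y_J=\prod_{\beta\in\Psi}x_{-\beta}(1).$$
This is conjugate to $\prod_{\alpha\in\Delta\setminus J}x_\alpha(1)$, so it
lies in $\overline{C_2}$ by (P3). We have
$x_{-\beta}(1)\in U_\beta n_\beta U_\beta$, where $n_\beta\in G_\beta$
represents $s_\beta$, and $U_\beta\le Q_J$. By (P2) it follows that
$y_J\in Q_JnQ_J$ with $n=\prod_{\beta\in\Psi}n_\beta\in n_0L_J$, and that $n$
centralizes $G_\alpha$ for $\alpha\in J$. This proves \eqref{eq:yJ}.

So the irreducible variety $C_2$ meets both of the open sets $\Omega_I$ and
$\Omega_{I'}$. It therefore meets their intersection, which is $Bw_0B$ because
$W_I\cap W_{I'}=1$. By \eqref{eq:stab}, every $B$-orbit in $C_2\cap Bw_0B$ has
dimension $\dim B=\dim C_2$, hence is open in $C_2$. So there is exactly one
such orbit, and it is dense.

Now let $\alpha\in\Delta$, and choose $J\in\{I,I'\}$ containing $\alpha$. All
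elements of $n_0L_J$ normalize $G_\alpha$. For $g\in\Omega_J$, let $f(g)$ be
the trace of $\pi_J(g)$ on $\Lie(G_\alpha)$. Conjugating $g$ by an element of
$B$ conjugates $\pi_J(g)$ by an element of $L_J$, so $f$ is a $B$-invariant
regular function on $\Omega_J$. By density it is constant on
$\overline{C_2}\cap\Omega_J$, with value $f(y_J)=3$. Suppose that $n_0v\in C_2$
and that the $\alpha$-coordinate of $v$ is zero. Then $\pi_J(n_0v)$ acts on
$\Lie(G_\alpha)$ as $n_0$ does, with trace $-1$. As $3\ne-1$ in $k$, this is
impossible, and $v$ is regular by (P1).
\end{proof}

The following is a special case of \cite[Thm.~1]{Cn08}. For the scaling
argument in the proof, compare \cite{Pa}.

\begin{cor} \label{cor:cells}
 If $C_2$ meets $BwB$, then $w^2=1$.
\end{cor}

\begin{proof}
A homogeneous $G$-variety with a dense $B$-orbit has only finitely many
$B$-orbits (Brion and Vinberg; see \cite[\S2]{Kn} for arbitrary
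characteristic). By Lemma~\ref{lem:power}, the group $k^\times$ permutes the
$B$-orbits on $C_2$. Being divisible, it has no non-trivial finite quotient,
so it fixes each of them. Thus every $y\in C_2$ is $B$-conjugate to $y^{-1}$,
and $y\in BwB$ implies $BwB=Bw^{-1}B$.
\end{proof}

\section{The Variety of Triples} \label{sec:orbit}

\begin{prop} \label{prop:position}
 Every element of $X$ is conjugate to $(n_0,n_0v,v^{-1})$ for some $v\in U$.
\end{prop}

\begin{proof}
Let $(x,y,z)\in X$. We may assume that $z\in U$ and, by
Lemma~\ref{lem:springer}, that $x\in N_G(T)$. Then $y=xv$, where $v=z^{-1}$ is
regular. Let $w\in W$ be the image of $x$, so that $w^2=1$.

We claim that if $\alpha\in\Delta$ and $w\alpha<0$, then $w\alpha=-\alpha$.
Suppose not. Then $-s_\alpha w\alpha$ is a positive root. Write
$v=x_\alpha(a)v'$ with $a\ne0$ and $v'\in Q_{\{\alpha\}}$, and let
$s\in G_\alpha$ represent $s_\alpha$. We have $sv's^{-1}\in U$, and a
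calculation in $\SL_2(k)$ gives $x_\alpha(a)s^{-1}\in U_{-\alpha}B$. Therefore
$$sys^{-1}\in sx\,U_{-\alpha}B=U_{-s_\alpha w\alpha}\,sxB\subseteq Bs_\alpha wB.$$
By Corollary~\ref{cor:cells}, $(s_\alpha w)^2=1$. So $w$ commutes with
$s_\alpha$, that is, $w\alpha=\pm\alpha$, a contradiction.

Put $J=\{\alpha\in\Delta\mid w\alpha=-\alpha\}$, so that $w$ acts as $-1$ on
$\Phi_J$. If $\alpha\in J$, then $ww_J\alpha=-w_J\alpha>0$. If
$\alpha\in\Delta\setminus J$, then $w\alpha$ is a positive root outside
$\Phi_J$, and $ww_J\alpha\equiv w\alpha\pmod{\ZZ J}$, so again $ww_J\alpha>0$.
Hence $w=w_J$.

Thus $x\in L_J$ and $y,z\in P_J$. The images of $y$ and $z$ in
$P_J/Q_J\cong L_J$ are unipotent, so they lie in $[L_J,L_J]$. Since $xyz=1$,
so does $x$. By Lemma~\ref{lem:inv}(a) we get $J=\Delta$, and by
Lemma~\ref{lem:inv}(b) conjugation by an element of $T$ takes $x$ to $n_0$.
\end{proof}

\begin{thm} \label{thm:orbit}
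 The variety $X$ is a single regular $G$-orbit.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:big} there is a regular $v\in U$ with $n_0v\in C_2$.
Then $\xi=(n_0,n_0v,v^{-1})$ lies in $X$. Any element of $X$ is conjugate to
some $\xi'=(n_0,n_0v',v'^{-1})$ with $v'\in U$. By Proposition~\ref{prop:big}
there is $b\in B$ conjugating $n_0v$ to $n_0v'$. By \eqref{eq:stab} we have
$b\in T$ and $b^2=1$, so $b$ centralizes $n_0$ and takes $\xi$ to $\xi'$.

An element of $G$ fixing $\xi$ centralizes $v$, so it lies in $B$ by (P1), and
then in $T$ by \eqref{eq:stab}. As $v$ is regular, it is killed by all simple
roots, so it is trivial.
\end{proof}

\section{Subgroups Containing Regular Unipotent Elements} \label{sec:sub}

The Frobenius map stabilizes $X$. By Theorem~\ref{thm:orbit} and the
Lang--Steinberg theorem \cite[Thm.~21.11]{MT}, the set $X(\FF_p)$ is a single
$G(\FF_p)$-orbit. Fix $(x,y,z)\in X(\FF_p)$ and put
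$$H=\langle x,y\rangle\le G(\FF_p).$$
To prove Theorem~\ref{thm:main} it remains to show that $H=G(\FF_p)$.

By Proposition~\ref{prop:position}, the Borel subgroup containing $z$ is
opposite to its conjugate under $x$, and both are defined over $\FF_p$. After
conjugating in $G(\FF_p)$ we may therefore assume that $z\in U$ and
$x\in Tn_0$. Put $y'=xyx$ and $S=H\cap U$.

\begin{lem} \label{lem:H}
 \begin{enumerate}[\rm(a)]
  \item $H=\langle y,y'\rangle$, and $H$ lies in no proper parabolic subgroup
   of $G$.
  \item $S$ is a Sylow $p$-subgroup of $H$, with $N_H(S)\le B$ and $|S|>p$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) We have $y'y=(xy)^2=z^{-2}$, and $z$ has odd order. So
$\langle y,y'\rangle$ contains $z$, and hence $x$. A parabolic subgroup
containing $z$ contains $B$ by (P1). If it also contains $x$, it equals $G$.

(b) Every $p$-subgroup of $G(\FF_p)$ lies in a Borel subgroup of $G$, so the
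first two claims follow from (P1). If $|S|=p$, then all non-identity elements
of $S=\langle z\rangle$ are regular. But $S$ contains a conjugate of $y$.
\end{proof}

For $j\ge1$, let $\fg_j$ be the sum of the root spaces of height $j$, and let
$U^{(j)}$ be the product of the root subgroups of height at least $j$. We
identify $U^{(j)}/U^{(j+1)}$ with $\fg_j$, so that commutators induce the Lie
bracket. For $R\le U$ write $\bar R$ for the image of $R$ in $\fg_1$, and
$\gamma_j(R)\le U^{(j)}$ for the terms of its lower central series.

Let $e\in\fg_1$ be the image of $z$. All its coordinates are non-zero, so
\begin{equation} \label{eq:free}
 \text{the stabilizer of $e$ in $B/U\cong T$ is trivial.}
\end{equation}
Thus $e$ is regular nilpotent. Since $p$ is good and $G$ is of exceptional
type, $\ker(\ad e)$ has dimension $r$ \cite{Sp66}. As
$\sum_{j\ge1}(\dim\fg_j-\dim\fg_{j+1})=r$, it follows that
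\begin{equation} \label{eq:onto}
 [e,\fg_j]=\fg_{j+1}\quad\text{for all }j\ge1.
\end{equation}

For a root system $\Sigma$, let $m_j(\Sigma)$ be the number of its roots of
height $j$. This is also the number of exponents of $\Sigma$ which are at
least $j$ \cite[\S3.20]{Hu}. Since $p\ge5$, Chevalley's commutator formula
shows that, in a semisimple group with root system $\Sigma$, the lower central
series of a maximal unipotent subgroup is the filtration by height. So its
$j$th factor has dimension $m_j(\Sigma)$. Likewise, in an untwisted Chevalley
group over $\FF_p$, the $j$th lower central factor of a Sylow $p$-subgroup has
order $p^{m_j(\Sigma)}$.

\begin{lem} \label{lem:seven}
 Let $G=E_8(k)$ and $z\in R\le U$. Then the image of the natural homomorphism
 $\gamma_7(R)/\gamma_8(R)\to\fg_7$ contains $(\ad e)^6\bar R$, and the kernel
 of $(\ad e)^6$ on $\fg_1$ is $ke$.
\end{lem}

\begin{proof}
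For the first claim, take the commutator of an element of $R$ with $z$ six
times. The second follows from \eqref{eq:onto}, since $\dim\fg_1=8$ and
$\dim\fg_7=7$.
\end{proof}

\begin{lem} \label{lem:roots}
 A root system $\Sigma$ of rank $\ell\ge1$ with $m_7(\Sigma)\ge\ell-1$ is of
 type $A_1$ or $E_8$.
\end{lem}

\begin{proof}
At most one exponent of $\Sigma$ is less than $7$. Each irreducible component
contributes the exponent $1$, so $\Sigma$ is irreducible. In all irreducible
types other than $A_1$ and $E_8$ the second exponent is at most $5$.
\end{proof}

\section{Rigidity for $G_2$} \label{sec:G2}

\begin{thm} \label{thm:G2}
 If $G=G_2(k)$, then $H=G(\FF_p)$.
\end{thm}

\begin{proof}
Here $\dim\fg_1=2$ and $\dim\fg_j=1$ for $2\le j\le5$. By \eqref{eq:onto},
$\ad e$ has kernel $ke$ on $\fg_1$ and is injective on $\fg_2,\fg_3,\fg_4$.
Let $y_1\in S$ be a conjugate of $y$. It is not regular, so its image in
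$\fg_1$ is not a non-zero multiple of $e$. Taking repeated commutators of
$y_1$ with $z$, we therefore reach a non-identity element of
$U^{(5)}=U_\theta$, where $\theta$ is the highest root.

So $H$ contains $U_\theta(\FF_p)$ and its $x$-conjugate $U_{-\theta}(\FF_p)$,
and hence $\theta^\vee(-1)$. This element normalizes $S$ and has eigenvalues
$1$ and $-1$ on the two simple root spaces. As $e\in\bar S$, we get
$\bar S=\fg_1(\FF_p)$. Thus $S$ generates $U(\FF_p)$ modulo its derived
subgroup, so $S=U(\FF_p)$. Finally, $S$ and $xSx$ generate $G(\FF_p)$.
\end{proof}

\section{Rigidity for $E_8$} \label{sec:E8}

Now let $G=E_8(k)$, so that $p\ge7$.

\begin{prop} \label{prop:dense}
 The elements $y^a$ and $y'^a$, for $a\in k$, generate $G$.
\end{prop}

\begin{proof}
They generate a closed connected subgroup $K$, which contains $H$ by
Lemma~\ref{lem:H}(a). So $K$ lies in no proper parabolic subgroup, and it is
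reductive by the Borel--Tits theorem \cite[Thm.~17.10]{MT}. Being generated by
unipotent elements, it is semisimple. Let $\Sigma$ be its root system and
$\ell$ its rank.

Let $T_KU_K$ be a Borel subgroup of $K$ containing $z$, with maximal torus
$T_K$ and unipotent radical $U_K$. It lies in $B$ by (P1). The image
$\bar U_K$ contains the $T_K$-orbit of $e$, so $\dim\bar U_K\ge\ell$ by
\eqref{eq:free}. Now Lemma~\ref{lem:seven} gives
$$m_7(\Sigma)=\dim\gamma_7(U_K)/\gamma_8(U_K)\ge\ell-1.$$
By Lemma~\ref{lem:roots}, $K$ is of type $A_1$ or $E_8$. In type $A_1$ all
non-identity unipotent elements are conjugate, whereas $y$ and $z$ are not.
So $K=G$.
\end{proof}

\begin{prop} \label{prop:simple}
 The group $H$ has a non-abelian simple normal subgroup $M$ which is
 irreducible on $\fg$, and $H$ embeds in $\Aut(M)$.
\end{prop}

\begin{proof}
Let $M$ be a minimal normal subgroup of $H$, and let $A\subseteq\End(\fg)$ be
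the algebra spanned by $M$. For $g\in A$, the map $a\mapsto y^agy^{-a}$ is a
polynomial of degree at most $6$. It takes values in $A$ at the $p\ge7$ points
of $\FF_p$, and hence at all $a\in k$. The same holds for $y'$. By
Proposition~\ref{prop:dense}, $G$ normalizes $A$. So $A$ contains the normal
closure of $M$ in the simple group $G$, which is $G$ itself. As $G$ is
irreducible on $\fg$, so is $M$.

In particular $M$ is non-abelian, so it is a direct product of $m$ simple
groups which are permuted transitively by $H$. Then $\fg$ is a tensor product
of $m$ modules of equal dimension. But $248=2^3\cdot31$ is not a proper power,
so $m=1$. By Schur's lemma, $C_H(M)\le Z(G)=1$.
\end{proof}

We now quote the result mentioned in the introduction, which is the case $E_8$,
$p\ge7$ of \cite[Thm.~2]{LS99}. The list is reproduced in \cite[Ch.~1]{Li}.

\begin{thm}[Liebeck--Seitz] \label{thm:LS}
 Let $p\ge7$. A non-abelian finite simple subgroup of $E_8(k)$ which is not of
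 Lie type in characteristic $p$ is isomorphic to one of
 \begin{gather*}
  \Alt_n\ (n\le11),\quad M_{11},\quad J_1,\quad
  \PSL_2(q)\ (q\le61,\ p\nmid q),\quad\PSL_3(3),\quad\PSL_3(5),\quad\PSU_3(3),\\
  \PSU_3(8),\quad\PSU_4(2),\quad\Sp_6(2),\quad\Omega_8^+(2),\quad G_2(3),\quad
  {}^3\!D_4(2),\quad{}^2\!F_4(2)',\quad{}^2\!B_2(8).
 \end{gather*}
\end{thm}

\begin{prop} \label{prop:lietype}
 We have $H=M$, and $H$ is a simple group of Lie type, possibly twisted, over
 the prime field $\FF_p$.
\end{prop}

\begin{proof}
Suppose that $M$ is one of the groups in Theorem~\ref{thm:LS}. By
Lemma~\ref{lem:H}(b), $p^2$ divides $|\Aut(M)|$. A glance at the orders shows
that this only happens for $p=7$ and $M={}^3\!D_4(2)$. There the Sylow
$7$-subgroups of $\Aut(M)$ are elementary abelian, so $(z-1)^7=0$ on $\fg$.
Passing to leading terms with respect to height gives $(\ad e)^7\fg_1=0$. But
$(\ad e)^7\fg_1=\fg_8\ne0$ by \eqref{eq:onto}.

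So $M$ is of Lie type over $\FF_q$ with $q=p^f$. It is not a Suzuki or Ree
group, as $p\ge7$. By Steinberg's restriction and tensor product theorems
\cite{St}, the irreducible $M$-module $\fg$ has the form
$$V_0\otimes V_1^{[1]}\otimes\cdots\otimes V_{f-1}^{[f-1]}.$$
Here the $V_i$ are uniquely determined restricted irreducible modules for the
corresponding simply connected algebraic group, and $[i]$ denotes the $i$th
Frobenius twist. Twisting by $[1]$ permutes the $V_i$ cyclically, up to a
graph automorphism. Since $M\le G(\FF_p)$, the module $\fg$ is isomorphic to
its twist, so all $V_i$ have the same dimension. Thus $248$ is an $f$th power,
and $f=1$.

It follows that $|\Out(M)|$ is prime to $p$ \cite[\S2.5]{GLS}. As $H$ is
generated by elements of order $p$, we conclude that $H=M$.
\end{proof}

\begin{thm} \label{thm:E8}
 If $G=E_8(k)$, then $H=G(\FF_p)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lietype} we have $N_H(S)=S\rtimes D$, where $D$ is a
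Cartan subgroup of $H$. By Lemma~\ref{lem:H}(b), the $p'$-group $D$ lies in
$B(\FF_p)$, so it acts diagonally on $\fg_1(\FF_p)$. It stabilizes the
$\FF_p$-subspace $\bar S$, and acts faithfully on it by \eqref{eq:free}. Hence
\begin{equation} \label{eq:D}
 D\hookrightarrow(\FF_p^\times)^n,\qquad\text{where }n=\dim_{\FF_p}\bar S.
\end{equation}

If $H$ were twisted, one of its standard rank one subgroups would be a central
quotient of $\SL_2(p^2)$, $\SL_2(p^3)$ or $\SU_3(p)$. Then $D$ would contain an
element of order at least $(p^2-1)/3>p-1$, contrary to \eqref{eq:D}. So $H$ is
untwisted, say with root system $\Sigma$ of rank $\ell$. Applying
Lemma~\ref{lem:seven} to $S$ gives
$$m_7(\Sigma)\ge n-1.$$

We claim that $n\ge\ell$. We have $|D|=(p-1)^\ell/d$, where
$d=\gcd(\ell+1,p-1)$ in type $A_\ell$ and $d\le4$ otherwise. By \eqref{eq:D},
$(p-1)^{\ell-n}\le d$. So if $n<\ell$, then $\Sigma=A_\ell$ with
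$\ell+1\ge p-1\ge6$, and $n=\ell-1$. But then
$m_7(\Sigma)=\max(\ell-6,0)<n-1$, a contradiction.

Therefore $m_7(\Sigma)\ge\ell-1$, and $\Sigma$ is of type $A_1$ or $E_8$ by
Lemma~\ref{lem:roots}. In the first case $|S|=p$, contrary to
Lemma~\ref{lem:H}(b). So $H\cong E_8(p)$, that is, $H=G(\FF_p)$.
\end{proof}

Theorems~\ref{thm:orbit}, \ref{thm:G2} and~\ref{thm:E8} together prove
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
The centralizers in $G$ of $x$, $y$ and $z$ are connected (see
\cite[Thm.~3.5.6 and \S13.1]{Ca}), so each $C_i\cap G(\FF_p)$ is a single class
of $G(\FF_p)$. These classes are rational: this is clear for $C_1$, and follows
from Lemma~\ref{lem:power} for $C_2$ and from (P1) for $C_3$. We have seen that
$X(\FF_p)$ is a single $G(\FF_p)$-orbit, consisting of generating triples. Now
apply the rigidity criterion \cite[Thm.~I.4.8]{MM} and Hilbert's
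irreducibility theorem.
\end{proof}

\end{document}
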